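\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\les{\lesssim}
\def\lea{\lessapprox}
\def\eps{\epsilon}
\def\vt{\vartheta}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}

\begin{document}

\title[Fractal solutions in non-integrable boxes]{Fractal solutions of the Schr\"odinger equation in non-integrable boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry conjectured that a uniform quantum state in a $d$-dimensional box evolves into a fractal of dimension $d+\frac12$ in space and $\frac74$ in time. We prove both statements, for Hausdorff dimension and every $d\geq2$, when the box is any finite union of coordinate parallelepipeds, stretched along the axes by almost any factors. Such boxes approximate every domain, and in general they are neither separable nor integrable.

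For polygons of this type we also prove that at almost every time the solution is H\"older continuous, and that the graphs of its real part, imaginary part and density have Minkowski dimension $\frac52$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Talbot effect in domains whose eigenfunctions cannot be computed. Let $\Omega\subset\R^d$ be a bounded open set and consider
\begin{equation}\label{eq}
iu_t+\Delta u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0,x)=1.
\end{equation}
The data violate the boundary condition, and dispersion carries the resulting singularity through the box. Berry \cite{ber} conjectured that for a box of any shape with finite surface area, the graph of $|u(t,\cdot)|^2$ has dimension $d+\frac12$ for almost every $t$, and the graph of $|u(\cdot,x)|^2$ has dimension $\frac74$ for almost every $x$.

On an interval, odd reflection turns \eqref{eq} into a problem on the circle with step function data. Oskolkov \cite{osk} proved continuity at irrational times, and Rodnianski \cite{rod} obtained the first dimension result. The density was treated by Chousionis, Erdo\u gan and Tzirakis, whose results contain the following.

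\medskip\noindent
{\bf Theorem A.} \cite{cet} {\it Let $g$ be a nonconstant step function on $\T=\R/2\pi\Z$ whose jumps lie in $\pi\mathbb Q$, and let $u=e^{it\partial_{xx}}g$. For almost every $t$, each of $\Re u$, $\Im u$ and $|u|^2$ is continuous in $x$ and has a graph of upper Minkowski dimension $\frac32$.}
\medskip

Erdo\u gan and Shakan \cite{es} studied graphs in time and along oblique lines, and Ataei \cite{at} extended the statement on the density to real data of bounded variation with a jump. In higher dimensions, Erdo\u gan, Huynh and McConnell \cite{ehm} obtained dimension bounds on tori and spheres. All of these works start from an explicit eigenfunction expansion. To our knowledge, Berry's dimensions have not been established in any box with non-integrable billiard flow. The difficulty is the time scale. By time one, a wave of frequency $N$ has been reflected about $N$ times, which is far beyond the range of the usual parametrices.

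We prove Berry's two statements for a dense class of boxes in every dimension (Theorem~\ref{main}). Take any finite union of coordinate parallelepipeds, and stretch it along the axes by almost any factors. Then the graphs of $\Re u$, $\Im u$ and $|u|^2$ have Hausdorff dimension $d+\frac12$ in space and $\frac74$ in time. For polygons we also obtain the exact analogue of Theorem~A: continuity, and Minkowski dimension $\frac52$. The simplest example is an L-shaped room. Its billiard flow is not integrable \cite{rb}, and its reentrant corner diffracts.

The main step is a smoothing theorem (Theorem~\ref{smooth}). The rays that leave a wall perpendicularly fill beams running between opposite walls. We show that the rough part of the solution stays in these beams for all time, and that it obeys a Dirichlet condition on their lateral sides, even where there is no wall. Inside each beam it is a one dimensional Talbot wave with a transverse amplitude. In particular, revivals of the initial jump persist in these boxes.

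This effective Dirichlet condition was predicted, for eigenfunctions of polygons, by Bogomolny and Schmit \cite{bs}. Varying the shape of a billiard to control bouncing ball states is an idea of Hassell \cite{has}. The closest work to our Section~\ref{sec:beams} is that of Li and Zworski \cite{lz}, who construct bouncing ball quasimodes and eigenfunctions along a sequence of frequencies for almost every stretched stadium. Here we need a power saving, summed over all frequencies and all beams. We obtain it by spectral averaging, in the tradition of \cite{sw}, with a complex stretching parameter.

To pass from smoothing to dimension we use the Galilean symmetry of the Talbot wave. It supplies phases that play the role of the random phases in Hunt's work on Weierstrass functions \cite{hunt}. The scales are then combined in a way inspired by the local entropy averages of Hochman and Shmerkin \cite{hs}.

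Our method does not reach curved boxes, and it does not identify the exceptional stretching factors. For $d\geq3$, and for graphs in time, we prove neither continuity nor an upper bound for the Minkowski dimension.

\section{Notation}

The constants in $A\les B$ may depend on the box and on a fixed time interval $[-T,T]$, $T\geq1$, over which all time norms are taken. The letters $c$ and $C$ denote small and large positive constants that may change from line to line. We write $\|\cdot\|$ for the spatial $L^2$ norm, and we extend functions on a domain by zero. For $h=(\tau,\xi)\in\R\times\R^d$ we set
$$
|h|=\max(|\tau|^{1/2},|\xi|),\qquad D_hF(t,x)=F(t+\tau,x+\xi)-F(t,x).
$$

For quantities depending on a small parameter $\delta$, we write $A\lea B$ if $A\leq C_\eps\delta^{-\eps}B$ for every $\eps>0$. A set is \emph{negligible} if its measure is $O(\delta^c)$ for some $c>0$. For functions we write $A\prec B$ if the set $\{A>\delta^{-\eps}B\}$ is negligible for every $\eps>0$. These bounds are uniform in all other parameters.

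The \emph{graph} of a locally integrable function is taken over its Lebesgue points, where its value is the limit of its averages. For a continuous function this is the usual graph.

A \emph{rectilinear box} $\Omega\subset\R^d$ is the interior of a finite union of closed parallelepipeds with edges parallel to the axes. We put $\Omega_\ell=\operatorname{diag}(\ell)\,\Omega$ for $\ell\in(0,\infty)^d$. The hyperplanes containing the faces of the parallelepipeds form the \emph{grid}, which cuts $\R^d$ into open \emph{cells}.

Single out one axis and write points as $(x,y)\in\R\times\R^{d-1}$. Over a cell $Q$ of the grid in $\R^{d-1}$, the slice $U_Q=\{x:(x,y)\in\Omega\}$ does not depend on $y\in Q$. It is a finite union of open intervals with disjoint closures. Let $J$ be a component of some slice, and let $\omega$ be the interior of the union of those $\overline Q$ for which $J$ is a component of $U_Q$. We call $J\times\omega$ a \emph{beam}. It lies in $\Omega$, its lids $\partial J\times\omega$ lie in $\partial\Omega$, and $\omega$ is a rectilinear box. The beams parallel to one axis tile $\Omega$ up to a null set.

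Let $H=-\Delta$ with Dirichlet conditions, so that $u=e^{-itH}1$. On $\Omega$ define $g_K=\min(1,K\dist(\cdot,\partial\Omega))$. Then $\|1-g_K\|\les K^{-1/2}$ and $\|\nabla g_K\|\les K^{1/2}$. By the spectral theorem,
\begin{equation}\label{basic}
\|D_he^{-itH}g_K\|\les|h|K^{1/2},\qquad\text{and hence}\qquad\|D_hu(t)\|\les|h|^{1/2}.
\end{equation}

\section{Fractal solutions in rectilinear boxes}

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\geq2$, be a rectilinear box. For almost every $\ell\in(0,\infty)^d$ the following holds, where $u$ solves \eqref{eq} in $\Omega_\ell$ and $\Phi$ is any of $\Re u$, $\Im u$, $|u|^2$.\\
i) For almost every $t$, the graph of $\Phi(t,\cdot)$ over every nonempty open subset of $\Omega_\ell$ has Hausdorff dimension $d+\frac12$.\\
ii) For almost every $x\in\Omega_\ell$, the graph of $\Phi(\cdot,x)$ over every open interval has Hausdorff dimension $\frac74$.\\
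iii) If $d=2$ and $\Omega$ is connected and Lipschitz, then for almost every $t$ the function $u(t,\cdot)$ is H\"older continuous on $\overline{\Omega_\ell}$, and the graph of $\Phi(t,\cdot)$ has upper and lower Minkowski dimension $\frac52$.
\end{theorem}

The lower bounds in i) and ii) survive the removal of any null set from the domain, so they do not depend on the representative of $\Phi$.

A cell $\cC$ of the box lies in exactly one beam $J_j\times\omega_j$ parallel to the $j$th axis. Let $f_j$ and $a_j$ be the solutions of \eqref{eq} in $J_j$ and in $\omega_j$. We view both as functions on $\R\times\cC$.

\begin{theorem}\label{smooth}
For almost every $\ell$ there is $c>0$ such that, for every cell $\cC\subset\Omega_\ell$, every $|t|\leq T$ and every $h=(\tau,\xi)$ with $|h|\leq1$,
$$
\Big\|D_hu(t)-\sum_{j=1}^da_j(t)\,D_hf_j(t)\Big\|_{L^2(\cC\cap(\cC-\xi))}\les|h|^{\frac12+c}.
$$
\end{theorem}

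Taking $h$ parallel to the $j$th axis, we see that $u-a_jf_j$ is continuous on almost every segment of $\cC$ in that direction. When $\pi t/|J_j|^2$ is rational, $f_j(t)$ is a step function, so $u$ inherits its jumps multiplied by $a_j$.

If $x_j^0$ is the left endpoint of $J_j$ and $\lambda_j=\pi/|J_j|$, then
$$
f_j=\frac2{\pi i}\,\vt\big(\lambda_j^2t,\lambda_j(x_j-x_j^0)\big),\qquad\vt(t,x)=\sum_{n\in2\Z+1}\frac{e^{inx-in^2t}}n.
$$
The next proposition collects what we need about $\vt$.

\begin{proposition}\label{theta}
Up to a null set, $\R$ is an increasing union of compact sets $\cT$ with the following properties.\\
i) If $h=(\tau,\xi)$, $|h|\leq\delta$, $t,t+\tau\in\cT$, and $m\in\Z$, $|m|\leq1/\delta$, then
\begin{equation}\label{hold}
|D_h\vt(t,x)|\lea\delta^{1/2},
\end{equation}
\begin{equation}\label{gal}
\big|D_h\vt(t,x+4mt)-e^{i(2mx+4m^2t)}D_{(\tau,\xi-4m\tau)}\vt(t,x)\big|\lea|m|\delta^{3/2}.
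\end{equation}
ii) For $p=(t,x)\in\cT\times\T$ let
\begin{align*}
X(p;\delta,\sigma)&=\delta^{-1}\big|\{\xi:|\xi|\leq\delta,\ |D_{(0,\xi)}\vt(p)|\leq\sigma\delta^{1/2}\}\big|,\\
Y(p;\delta,\sigma)&=\delta^{-2}\big|\{\tau:|\tau|\leq\delta^2,\ t+\tau\in\cT,\ |D_{(\tau,0)}\vt(p)|\leq\sigma\delta^{1/2}\}\big|.
\end{align*}
Then $X\prec\sigma$ and $Y\prec\sigma$ for $\sigma\geq\delta^{1/2}$.
\end{proposition}

Theorem~\ref{smooth} is proved in Section~\ref{sec:beams}, part iii) of Theorem~\ref{main} in Section~\ref{sec:plane}, and Proposition~\ref{theta} in Section~\ref{sec:theta}. We also need two lemmas on graphs, whose proofs are in the appendix. The first is of a standard type.

\begin{lemma}\label{upper}
If $F\in W^{\gamma,1}_{loc}(\R^n)$ is real valued and $0<\gamma<1$, then the graph of $F$ has Hausdorff dimension at most $n+1-\gamma$.
\end{lemma}

\begin{lemma}\label{lower}
Let $0<\gamma<1$, $\kappa_0>0$, $E\subset\R$, and let $F:E\to\R$ be measurable. Put
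$$
m(v,r,\rho)=|\{v'\in E:|v'-v|\leq r,\ |F(v')-F(v)|\leq\rho\}|.
$$
Let $G\subset E$ have positive measure. Suppose that for all $v\in G$ and all rational $0<\eps<\kappa<\kappa_0$ we have, for all sufficiently small $r$,
\begin{equation}\label{twosided}
m(v,r,r^{\gamma+\kappa})\leq r^{1+\kappa-\eps},\qquad m(v,r,r^{\gamma-\eps})\geq r.
\end{equation}
Then $\{(v,F(v)):v\in G\}$ has Hausdorff dimension at least $2-\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}, i) and ii)]
Fix $\ell$ as in Theorem~\ref{smooth}. By \eqref{basic} and Cauchy--Schwarz,
\begin{equation}\label{L1}
\|D_h\Phi(t)\|_{L^1}\les|h|^{1/2}.
\end{equation}
Thus $\Phi(t,\cdot)\in W^{\gamma,1}$ for $\gamma<\frac12$, and for almost every $x$ we have $\Phi(\cdot,x)\in W^{\gamma,1}_{loc}$ for $\gamma<\frac14$. Lemma~\ref{upper} gives the upper bounds.

\emph{Step 1: linearization.} Fix a cell $\cC$. Put $\alpha_j=a_j$, $-ia_j$ or $2\bar ua_j$, according as $\Phi$ is $\Re u$, $\Im u$ or $|u|^2$. Theorem~\ref{smooth} and \eqref{basic} give, with norms in $L^1(\cC\cap(\cC-\xi))$,
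\begin{equation}\label{lin}
\Big\|D_h\Phi-\Re\sum_j\alpha_jD_hf_j\Big\|_{L^1}\les|h|^{\frac12+c},\qquad\|D_h\alpha_j\|_{L^1}\les|h|^{\frac12}.
\end{equation}
Moreover $\alpha_j\neq0$ almost everywhere. Indeed, for almost every $x$ the function $u(t,x)/(t-i)$ belongs to the Hardy space $H^2$ of the lower half plane. It is not identically zero, since $e^{-H}1>0$, so its boundary values vanish only on a null set. The same applies to $a_j$.

Let $\cT'=\bigcap_j\lambda_j^{-2}\cT$, with $\cT$ as in Proposition~\ref{theta}, and let
$$
B_A=\{(t,x)\in\cT'\times\cC:\ \dist(x,\partial\cC)\geq A^{-1},\ A^{-1}\leq|\alpha_j|\leq A\text{ for all }j\}.
$$
As $\cT$ and $A$ grow, these sets exhaust $\R\times\cC$ up to a null set. We treat space and time together. For $|v|\leq1$ let $h(v)=(0,v\delta\mathbf e)$ in case i), where $\mathbf e=d^{-1/2}(1,\dots,1)$, and let $h(v)=(v\delta^2,0)$ in case ii). Given $p=(t,x)$, we consider only those $v$ for which the time coordinate of $p+h(v)$ is in $\cT'$. Set
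$$
Z_j(p,v)=\delta^{-1/2}D_{h(v)}f_j(p),\qquad\eta=\delta^\kappa,\qquad0<\kappa<\min(\tfrac1{10},\tfrac c2),
$$
with $c$ from \eqref{lin}. Proposition~\ref{theta}, summed over dyadic $\sigma\geq\eta$, gives
\begin{equation}\label{energy}
|Z_j|\lea1,\qquad\int\frac{dv}{|Z_j(p,v)|+\eta}\prec1.
\end{equation}

\emph{Step 2: rotation.} We claim that on $B_A$,
\begin{equation}\label{claim}
N(p):=\Big|\Big\{v:\Big|\Re\sum_j\alpha_j(p)Z_j(p,v)\Big|\leq2\eta\Big\}\Big|\prec\eta.
\end{equation}
Let $\Lambda=\lfloor\delta^{-1/4}\rfloor$, $t_j=\lambda_j^2t$ and $y_j=\lambda_j(x_j-x_j^0)$. For $j=1,2$, Dirichlet's theorem gives a least $q_j\in[1,\Lambda^2]$ such that $4q_jt_j$ is within $2\pi\Lambda^{-2}$ of $2\pi\Z$. For $l\in\{1,\dots,\Lambda\}^2$, define $p_l$ by adding to $y_j$, $j=1,2$, the smallest representative of $4l_jq_jt_j$ modulo $2\pi$. For fixed $t$, the map $p\mapsto p_l$ is a translation by $O(1/\Lambda)$. Put
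$$
\theta_{j,l}=2l_jq_jy_j+4l_j^2q_j^2t_j\quad(j=1,2),\qquad\theta_{j,l}=0\quad(j>2).
$$
Give $l$ the uniform probability measure. By \eqref{lin}, $|\alpha_j(p_l)-\alpha_j(p)|\prec\delta^{1/8}$ as a function of $(p,l)$. Now apply \eqref{gal} with $|m|\leq\Lambda^3$, and use \eqref{hold} to remove the shift $4m\tau$. For $p\in B_{2A}$ we obtain
\begin{equation}\label{rot}
\sup_v\Big|\sum_j\alpha_j(p_l)Z_j(p_l,v)-\sum_je^{i\theta_{j,l}}\alpha_j(p)Z_j(p,v)\Big|\prec\delta^{1/8}.
\end{equation}
Let $N^*(p,l)$ be the measure of the set of $v$ for which the second sum in \eqref{rot} has real part in $[-3\eta,3\eta]$. Off a negligible set of $(p,l)$ we have $N(p_l)\leq N^*(p,l)$.

For $j=1,2$ and any integer $k\neq0$, the mean of $e^{ik\theta_{j,l}}$ over $l_j$ has norm $O(\Lambda^{-1/2})$ in $L^2(dy_j)$. By the Erd\H os--Tur\'an inequality, the discrepancy of these angles is $\prec\delta^{1/8}$. So, for $p$ off a negligible set, we can couple $(\theta_{1,l},\theta_{2,l})$ with independent uniform angles $(\theta_1,\theta_2)$ at distance $O(\delta^{1/9})$.

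For $z_1,z_2\in\mathbb C$ and $w\in\R$, Esseen's concentration inequality and the Bessel function bound $J_0(s)^2\les(1+|s|)^{-1}$ give
\begin{align*}
\mathbb P\big(|\Re(e^{i\theta_1}z_1+e^{i\theta_2}z_2)+w|\leq4\eta\big)
&\les\eta\int_0^{1/\eta}\big|J_0(s|z_1|)J_0(s|z_2|)\big|\,ds\\
&\les\eta\sum_{j=1}^2\frac{\log(2+|z_j|/\eta)}{|z_j|+\eta}.
\end{align*}
Take $z_j=\alpha_jZ_j$, integrate in $v$ and use \eqref{energy}. The mean of $N^*(p,l)$ over $l$ is then $\prec\eta$. By Chebyshev's inequality, $N(p_l)\prec\eta$ for $p\in B_{2A}$. Each map $p\mapsto p_l$ preserves measure, and off a negligible set $p_l\in B_A$ implies $p\in B_{2A}$. This proves \eqref{claim}.

\emph{Step 3: conclusion.} By \eqref{lin}, the set of $v$ on which $\delta^{-1/2}D_{h(v)}\Phi$ and $\Re\sum\alpha_jZ_j$ differ by more than $\eta$ has measure $\prec\delta^c/\eta\leq\eta$. With \eqref{claim} and \eqref{L1} this gives, on $B_A$,
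$$
\big|\{v:|D_{h(v)}\Phi(p)|\leq\delta^{\frac12+\kappa}\}\big|\prec\delta^\kappa,\qquad\int|D_{h(v)}\Phi(p)|\,dv\prec\delta^{\frac12}.
$$
Apply the Borel--Cantelli lemma along dyadic $\delta$, and the Lebesgue density theorem to $\cT'$. At almost every $p\in B_A$ we obtain \eqref{twosided} for the restriction of $\Phi$ to the line through $p$. Here $r=\delta$ and $\gamma=\frac12$ in case i), while $r=\delta^2$, $\gamma=\frac14$ and $E=\cT'$ in case ii).

Fubini's theorem and Lemma~\ref{lower} now prove ii). In case i) they show that, for almost every $t$, the graph over almost every segment parallel to $\mathbf e$ has dimension at least $\frac32$. The slicing inequality \cite[Theorem 7.7]{mat} adds $d-1$.
\end{proof}

\section{Confinement of the beams}\label{sec:beams}

Fix a rectilinear box $\Omega$ and a beam $J\times\omega$, with $J=(0,L)$ and coordinates $(x,y)$. Let $k_n=\pi n/L$ and $e_n=(2/L)^{1/2}\sin(k_nx)\mathbf 1_J$. Let $\varphi_j$ be a real orthonormal basis of Dirichlet eigenfunctions of $\omega$, with eigenvalues $\mu_j\gtrsim1$. The heat kernel bound gives $\|\varphi_j\|_\infty\les\mu_j^C$ and $j\les\mu_j^C$.

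Let $\omega^\rho$ be the $\rho$-neighborhood of $\partial\omega$. Choose $\zeta=\zeta_\rho\in C_c^\infty(\omega)$ equal to $1$ on $\omega\setminus\omega^\rho$, with $|\nabla^i\zeta|\les\rho^{-i}$. The following boundary estimates are proved in the appendix.

\begin{lemma}\label{layer}
There is $\nu\in(0,1)$ such that for small $\rho$ and $w\in H^1(\R^{d-1})$,
\begin{align}
\label{poin}&\|w\|_{L^2(\omega^\rho)}\les\rho^{1/2}\|w\|_{L^2(\partial\omega)}+\rho\|\nabla w\|_{L^2(\omega^{2\rho})},\\
\label{eig}&\|\nabla\varphi_j\|_{L^2(\omega^\rho)}+\rho^{-1}\|\varphi_j\|_{L^2(\omega^\rho)}\les\mu_j^C\rho^\nu.
\end{align}
\end{lemma}

The next lemma is the source of the Dirichlet condition on the sides of the beam. Put $\|v\|_*^2=\|v\|^2+\|\nabla_yv\|^2$.

\begin{lemma}\label{pin}
Let $k$ be real, $|k|\geq1$, and let $\phi\in H^1_0(\Omega)$ satisfy $\|\phi\|_*\leq1$ and
$$
\Big|\int_\Omega(\phi_x\bar v_x-k^2\phi\bar v)\Big|\leq\|v\|_*\qquad\text{for all }v\in H^1_0(\Omega).
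$$
Then $\big\|\int_J\phi\,e^{-ikx}dx\big\|_{L^2(\partial\omega)}\les|k|^{-1/8}$.
\end{lemma}

\begin{proof}
For each bounded interval $I$ of the grid on the $x$-axis, fix $\chi_I\in C_c^\infty(I)$ with integral one. For such $I$, and for a component $J'$ of a slice $U_Q$, put
$$
w_I(y)=\int\phi\,e^{-ikx}\chi_I\,dx,\qquad W_{J'}(y)=\frac1{|J'|}\int_{J'}\phi\,e^{-ikx}dx.
$$
These functions are bounded in $H^1(\R^{d-1})$. We claim that
\begin{equation}\label{equal}
\|w_I-W_{J'}\|_{L^2(\partial Q)}\les|k|^{-1/8}\qquad\text{if }I\subset J'.
\end{equation}
Write $g=w_I-W_{J'}$, and write $\chi_I-|J'|^{-1}=R'$ on $J'$ with $R=0$ on $\partial J'$. Test the hypothesis with $v=R(x)e^{ikx}\eta(y)$, where $\eta\in H^1_0(Q)$. Since $\phi$ vanishes on $\partial J'\times Q$ and $v_{xx}+k^2v=(R''+2ikR')e^{ikx}\eta$, we find
$$
\Big|\int_Qg\bar\eta\Big|\les|k|^{-1}\|\eta\|_{H^1}.
$$
Let $\eta$ be $g$ times a cutoff that vanishes on $\partial Q$ and equals one at distance $|k|^{-1/2}$ from it. The omitted layer contributes $O(|k|^{-1/2})$ to $\int_Q|g|^2$, so $\|g\|_{L^2(Q)}^2\les|k|^{-1/2}$. The trace inequality $\|g\|_{L^2(\partial Q)}^2\les\|g\|_{L^2(Q)}\|g\|_{H^1(Q)}$ gives \eqref{equal}.

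The boundary of $\omega$ is a union of faces $S$, each separating a cell $Q\subset\omega$ from a cell $Q'\not\subset\omega$. Thus $J$ is a component of $U_Q$ but not of $U_{Q'}$. There are two cases.

If $J\not\subset U_{Q'}$, some grid interval $I\subset J$ is disjoint from $U_{Q'}$. Then $w_I=0$ on $Q'$, hence on $S$, and \eqref{equal} bounds $W_J$ on $S$.

Otherwise $J$ is strictly contained in a component $J'$ of $U_{Q'}$. A grid interval $I'\subset J'\setminus J$ adjacent to $J$ is disjoint from $U_Q$, so $w_{I'}=0$ on $S$. Take any grid interval $I\subset J$. By \eqref{equal} on $Q$ and on $Q'$, consecutive terms of the list $W_J,w_I,W_{J'},w_{I'}$ differ by $O(|k|^{-1/8})$ in $L^2(S)$.
\end{proof}

Let $H_s=-\partial_x^2-s\Delta_y$ on $\Omega$, with Dirichlet conditions. We measure the leakage from the beam by
$$
\eps_{nj}(s)=\sup_{|t|\leq1}\big\|\big(e^{-itH_s}-e^{-it(k_n^2+s\mu_j)}\big)e_n\varphi_j\big\|.
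$$
By the group law, the supremum over $|t|\leq T$ is at most $(T+1)\eps_{nj}(s)$.

\begin{proposition}\label{aver}
For each compact interval $\Sigma\subset(0,\infty)$,
$$\int_\Sigma\eps_{nj}(s)^2ds\les\mu_j^Cn^{-c}.$$
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Write $k,\mu,\varphi$ for $k_n,\mu_j,\varphi_j$. Let $\psi=e_n\varphi\in H^1_0(\Omega)$, and define $F\in H^{-1}(\Omega)$ by
$$
F(v)=\int(\nabla_y\psi\cdot\nabla_y\bar v-\mu\psi\bar v).
$$
Test functions vanish on the lids of the beam, so $(H_s-k^2-s\mu)\psi=sF$.

For $\Re s>0$ and $\Im s\leq0$, the operator $H_s-k^2-i:H^1_0\to H^{-1}$ is invertible by the Lax--Milgram lemma. Thus $\phi_s=(H_s-k^2-i)^{-1}F$ and $\Gamma(s)=\overline{F(\phi_s)}$ are holomorphic near this quadrant. Testing the equation for $\phi_s$ with $\phi_s$, we obtain
\begin{equation}\label{herg}
\Im\Gamma(s)=\|\phi_s\|^2+|\Im s|\,\|\nabla_y\phi_s\|^2\geq0.
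\end{equation}
For $s\in\Sigma$ we have $s\phi_s=(H_s-k^2-i)^{-1}(H_s-k^2-s\mu)\psi$. Also
$$
|e^{-it\lambda}-e^{-its\mu}|\les\mu\,\frac{|\lambda-s\mu|}{|\lambda-i|}\qquad(\lambda\in\R,\ |t|\leq1).
$$
By the spectral theorem, $\eps_{nj}(s)\les\mu\|\phi_s\|$. A nonnegative harmonic function in the quadrant dominates the Poisson integral of its boundary values on $\Sigma$. Therefore
$$
\int_\Sigma\eps_{nj}^2\,ds\les\mu^2\int_\Sigma\Im\Gamma(s)\,ds\les\mu^2|\Gamma(1-i)|.
$$

Let $\phi=\phi_{1-i}$. Since $|F(v)|\les\mu\|v\|_*$, \eqref{herg} gives $\|\phi\|_*\les\mu$. The equation then shows that $\phi/(C\mu)$ satisfies the hypotheses of Lemma~\ref{pin} for both $k$ and $-k$. So $w=\int\phi\,e_n\,dx$ obeys
$$
\|w\|_{H^1}\les\mu,\qquad\|w\|_{L^2(\partial\omega)}\les\mu k^{-1/8}.
$$
Take $\rho=k^{-1/4}$. By \eqref{poin}, $\|(1-\zeta)w\|_{H^1(\omega)}\les\mu$. Finally,
$$
\Gamma(1-i)=\int_\omega(\nabla\varphi\cdot\nabla w-\mu\varphi w),
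$$
and we may replace $w$ by $(1-\zeta)w$ here because $\zeta w\in H^1_0(\omega)$. By \eqref{eig}, $|\Gamma(1-i)|\les\mu^Ck^{-\nu/4}$.
\end{proof}

Call a rectilinear box \emph{confining} if there are $c\in(0,1)$ and $C$ such that every beam satisfies, with $\eps_{nj}=\eps_{nj}(1)$,
\begin{equation}\label{conf}
\sum_nn^{c-1}\eps_{nj}^2\les\mu_j^C\qquad\text{for all }j.
\end{equation}
By Proposition~\ref{aver}, if $c$ is small and $C$ is large, then $\sum_{n,j}\mu_j^{-C}n^{c-1}\eps_{nj}(s)^2$ is locally integrable in $s$, hence finite almost everywhere. Stretching the $x$-axis by $\ell_1$ replaces $H$ by an operator unitarily equivalent to $\ell_1^{-2}H_{\ell_1^2}$. So, whatever the other factors are, the beams parallel to this axis satisfy \eqref{conf} for almost every $\ell_1$. Choosing the eigenfunctions measurably in $\ell$ and applying Fubini's theorem for each axis, we conclude that \emph{$\Omega_\ell$ is confining for almost every $\ell$}.

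From now on we write $\Omega$ for a confining box, and we set $\mathcal L=i\partial_t-H$. Given a beam and a large $K$, let $a(t,y)$ solve \eqref{eq} in $\omega$. Let $b(t,x)$ be the Dirichlet evolution in $J$ of $(1-K\dist(x,\partial J))_+$. The coefficients of $b(0)$ in the basis $e_n$ satisfy
\begin{equation}\label{bn}
|b_n|\les\min(nK^{-2},n^{-1}).
\end{equation}

\begin{proposition}\label{decomp}
For each large $K$ we can write
$$
u=e^{-itH}g_K+e^{-itH}r+\sum_{\text{beams}}(V+W),
$$
where $|V|\les K^{1/16}|b|$ and, for some $\rho\in(0,1)$ depending on $K$,
$$
\|r\|+\|V-ba\|_{L^\infty_tL^2}+\rho^{-1}\|W\|_{L^2_tL^2}+\rho\|\mathcal LW\|_{L^2_tL^2}\les K^{-\frac12-c}.
$$
\end{proposition}

\begin{proof}
The function $1-g_K-\sum b(0)\mathbf 1_\omega$, summed over the beams in all directions, is bounded. It vanishes except at points within $1/K$ of two nonparallel grid hyperplanes. Hence its norm is $O(1/K)$.

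Let $\rho=K^{-c/4}$, with $c$ from \eqref{conf}. Let $a^M$ be the projection of $a$ onto the eigenvalues $\mu_j\leq M$. Comparison with the function $g_{\sqrt M}$ of the box $\omega$ gives $\|a-a^M\|\les M^{-1/4}$. Set
$$
V=b\,\zeta a^M,\qquad W=e^{-itH}V(0)-V,\qquad r=1-g_K-\sum V(0).
$$
By \eqref{eig},
\begin{equation}\label{Vba}
\|V-ba\|\les K^{-1/2}(M^{-1/4}+M^C\rho),
\end{equation}
and $\|r\|$ obeys the same bound up to $O(1/K)$.

The function $e_n\zeta\varphi_j$ lies in the domain of $H$, and
$$
\|(H-k_n^2-\mu_j)e_n\zeta\varphi_j\|=\|[\Delta_y,\zeta]\varphi_j\|\les\mu_j^C\rho^{\nu-1}.
$$
In particular $\mathcal LW=-b\,[\Delta_y,\zeta]a^M$, so
\begin{equation}\label{LW}
\|\mathcal LW\|\les M^CK^{-1/2}\rho^{\nu-1}.
\end{equation}

To bound $W$ we use orthogonality in time. For $C^1$ functions $v_n$ with values in $L^2$,
$$
\Big\|\sum_ne^{-itk_n^2}v_n\Big\|_{L^2_tL^2}^2\les\sum_n\sup_{|t|\leq T+1}\big(\|v_n\|^2+n^{-2}\|v_n'\|^2\big).
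$$
This follows by inserting a time cutoff and using Plancherel and Cauchy--Schwarz, since $\sum_n(1+n^{-2}|\lambda-k_n^2|^2)^{-1}$ is bounded in $\lambda\in\R$. For each $\mu_j\leq M$ we apply it to
$$
v_n=b_n\big(e^{-it(H-k_n^2-\mu_j)}-1\big)e_n\zeta\varphi_j.
$$
Here $\|v_n\|\les|b_n|(\eps_{nj}+M^C\rho^{1+\nu})$ and $\|v_n'\|\les|b_n|M^C\rho^{-1}$. By \eqref{bn} we have $|b_n|^2\les K^{-1-c}n^{c-1}$ and $\sum n^{-2}|b_n|^2\les K^{-3}$. So \eqref{conf} gives
\begin{equation}\label{W}
\|W\|_{L^2_tL^2}^2\les M^CK^{-1}\big(K^{-c}+\rho^{2+2\nu}+K^{-2}\rho^{-2}\big)\les M^CK^{-1}\rho^{2+2\nu}.
\end{equation}
Also $|V|\les M^C|b|$. The proposition follows from \eqref{Vba}, \eqref{LW} and \eqref{W} when $M$ is a sufficiently small power of $K$.
\end{proof}

We will use the following consequence of Duhamel's formula. Let $2\leq p\leq\infty$, and let $\mathcal N$ be a spatial seminorm with $\|e^{-itH}g\|_{L^p_t\mathcal N}\leq\Lambda\|g\|$. Then for $0<\rho\leq1$,
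\begin{equation}\label{duh}
\|W\|_{L^p_t\mathcal N}\les\Lambda\big(\rho^{-1}\|W\|_{L^2_tL^2}+\rho\|\mathcal LW\|_{L^2_tL^2}\big).
\end{equation}
To see this, cut $[-T,T]$ into intervals of length about $\rho^2$. On each interval start Duhamel's formula at a time where $\|W\|$ is smallest, and then sum using $\ell^2\subset\ell^p$.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Proposition~\ref{decomp} and \eqref{duh} with $p=\infty$ give
$$
\Big\|u-e^{-itH}g_K-\sum_{\text{beams}}ba\Big\|\les K^{-\frac12-c}
$$
on bounded time intervals. In a beam, $D_h(ba)=aD_hb+b(\cdot+h)D_ha$. By \eqref{basic} in $\omega$, the last term has norm $O(K^{-1/2}|h|^{1/2})$. By \eqref{basic} in $J$, we have $\|D_hb-D_hf\|\les|h|K^{1/2}$, where $f$ solves \eqref{eq} in $J$. Together with \eqref{basic} in $\Omega$, the total error is
$$
O\big(|h|K^{1/2}+K^{-\frac12-c}+K^{-1/2}|h|^{1/2}\big).
$$
Now take $K=|h|^{-1/(1+c)}$.
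\end{proof}

\section{Continuity and Minkowski dimension in the plane}\label{sec:plane}

We need the Strichartz estimates of Blair, Ford, Herr and Marzuola.

\begin{theorem}\label{bfhm}\cite[Theorem 1.1]{bfhm}
Let $H$ be the Dirichlet Laplacian of a bounded polygonal domain in $\R^2$. If $p>2$ and $\frac1p+\frac1q=\frac12$, then $\|e^{-itH}g\|_{L^p_tL^q}\les\|(1+H)^{\frac1{2p}}g\|$.
\end{theorem}

This yields continuity for data with more than half a derivative, and so it just misses the data in \eqref{eq}. Proposition~\ref{decomp} closes the gap.

\begin{proof}[Proof of Theorem~\ref{main}, iii)]
For dyadic $N\geq1$ let $P_N=e^{-H/(2N)^2}-e^{-H/N^2}$. These operators are bounded on $L^\infty$ by the maximum principle, and $u=e^{-H}u+\sum_NP_Nu$. The heat kernel bound $\|e^{-H/(8N^2)}\|_{L^q\to L^\infty}\les N^{2/q}$ and Theorem~\ref{bfhm} give
$$
\|P_Ne^{-itH}g\|_{L^p_tL^\infty}\les N^{\frac12+\frac1q}\min\big(\|g\|,N^{-1}\|H^{1/2}g\|\big).
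$$
We apply this to $g_K$ and $r$, and through \eqref{duh} to $W$. For $V$ we use Zygmund's estimate $\|e^{it\partial_{xx}}g\|_{L^4(\T^2)}\les\|g\|$ from \cite{zyg}. With Sobolev embedding and \eqref{bn} it gives
$$
\|b\|_{L^4_tL^\infty}\les\Big(\sum n^{3/4}|b_n|^2\Big)^{1/2}\les K^{-1/8}.
$$
Altogether,
$$
\|P_Nu\|_{L^2_tL^\infty}\les N^{\frac12+\frac1q}\big(N^{-1}K^{1/2}+K^{-\frac12-c}\big)+K^{-1/16}.
$$
For $K=N^{1/(1+c)}$ and $q$ large, the right side is a negative power of $N$. Hence $\|P_Nu(t)\|_\infty\les_tN^{-c}$ for almost every $t$. On the other hand, \eqref{dgn} below gives $\|P_Nu\|_{C^{2\nu}}\les\|HP_Nu\|_\infty\les N^3$. By interpolation there is $\gamma>0$ such that $u(t)\in C^\gamma(\R^2)$ for almost every $t$.

This exponent is too small to give the dimension, so we estimate oscillations directly. Let $\eta_N=N^2\eta(N\cdot)$, where $\eta$ is a mollifier supported in the unit ball, and put $u_N=u*(\eta_N-\eta_{N/2})$. By \eqref{basic}, $\|\nabla^iu_N\|\les N^{i-1/2}$.

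Let $Q$ range over the dyadic squares of side $\delta$ in $\Omega$ at distance at least $10\delta$ from $\partial\Omega$. Let $\chi_Q$ be a smooth cutoff that equals one on $Q$ and is supported in $3Q$. For $N\geq1/\delta$, the function $u_N$ solves the free equation in $3Q$. Therefore
$$
\sum_Q\|\chi_Qu_N\|^2\les N^{-1},\qquad\sum_Q\|(i\partial_t+\Delta)(\chi_Qu_N)\|^2\les N\delta^{-2}.
$$
The Strichartz estimates on $\R^2$ have no loss of derivatives. Using them in \eqref{duh} with $\rho^2=\delta/N$, we get $\sum_Q\|\chi_Qu_N\|_{L^p_tL^q}^2\les\delta^{-1}$.

Bernstein's inequality gives $\|g\|_\infty\les N^{4/q}\|g\|_{L^q}+N^{-2}\|\Delta g\|$. Since $q$ can be arbitrarily large, Cauchy--Schwarz in $Q$ yields
$$
\int_{-T}^T\sum_Q\|u_N(t)\|_{L^\infty(Q)}\,dt\les_\eps N^\eps\delta^{-3/2}.
$$
We use this for $\delta^{-1}<N\leq\delta^{-1/\gamma}$. The higher frequencies add up to $O_t(\delta)$ uniformly, by H\"older continuity. For the lower ones, \eqref{basic} gives $\sum_Q\osc_Q(u*\eta_{1/\delta})\les\delta^{-3/2}$. There are only $O(1/\delta)$ squares near $\partial\Omega$, and $u(t)$ is bounded on them.

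By the Borel--Cantelli lemma, for almost every $t$ the oscillations of $u(t)$ over all dyadic squares of side $\delta$ have sum $\lea\delta^{-3/2}$. The same holds for $\Phi(t)$, so its graph is covered by $\lea\delta^{-5/2}$ cubes of side $\delta$. The lower Minkowski dimension is at least $\frac52$ by part i).
\end{proof}

\section{Increments of the Talbot wave}\label{sec:theta}

In this section we prove Proposition~\ref{theta}. We begin with the choice of $\cT$. For almost every $t$, Weyl's inequality gives (see \cite[Section 3]{cet})
\begin{equation}\label{weyl}
\sup_x\Big|\sum_{n\in I,\ n\text{ odd}}e^{inx-in^2t}\Big|\leq C_\eps|I|^{\frac12+\eps}
\end{equation}
for all $\eps>0$ and all intervals $I$ with $|I|\geq1$.

Call $j$ \emph{regular} if every point of $\T$ is within $A2^{-j}$ of some $4mt$ with $0\leq m\leq2^j$. If $A$ is a large absolute constant, then for almost every $t$,
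\begin{equation}\label{reg}
\#\{j\in[j_1,j_2]\text{ not regular}\}\leq\tfrac1{20}(j_2-j_1)+o(j_2).
\end{equation}
Indeed, let $q_k$ be the denominators of the convergents of $2t/\pi$, and let $d_k$ be its partial quotients. If $q_k\leq2^j<q_{k+1}$, the points $4mt$ are $4\pi/q_k$-dense. So this range contains no irregular $j$ unless $d_{k+1}+1>A/4\pi$, and then it contains at most $\log_2(d_{k+1}+1)$ of them. By the ergodic theorem for the Gauss map, the averages of these bounds converge, and the limit is small when $A$ is large. Since $q_{k+2}\geq2q_k$, this gives \eqref{reg}.

By Egorov's theorem we can exhaust almost all of $\R$ by compact sets $\cT$ on which \eqref{weyl} and \eqref{reg} hold uniformly.

\begin{proof}[Proof of Proposition~\ref{theta}, i)]
Let $R_\xi(n)=(e^{in\xi-in^2\tau}-1)/n$. Shifting $n$ by $2m$, we obtain
\begin{equation}\label{shift}
D_h\vt(t,x+4mt)=e^{i(2mx+4m^2t)}\sum_{n\text{ odd}}e^{inx-in^2t}R_\xi(n+2m).
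\end{equation}
We sum by parts using \eqref{weyl}. Put $\xi'=\xi-4m\tau$. On $|n|\leq10/\delta$, the size and total variation of $R_\xi(n)$ are $O(\delta)$, and those of $R_\xi(n+2m)-R_{\xi'}(n)$ are $O(|m|\delta^2)$. So this range contributes $\lea\delta^{1/2}$ to \eqref{hold} and $\lea|m|\delta^{3/2}$ to \eqref{gal}.

On a dyadic block $|n|\approx N>10/\delta$ we use \eqref{weyl} at both times $t$ and $t+\tau$. The block contributes $O(N^{-1/2+\eps})$ to \eqref{hold}. For \eqref{gal} we write
$$
R_\xi(n+2m)-R_{\xi'}(n)=e^{in\xi'-in^2\tau}\Big(\frac{e^{2im\xi-4im^2\tau}}{n+2m}-\frac1n\Big)-\Big(\frac1{n+2m}-\frac1n\Big).
$$
Both brackets have size and variation $O(|m|\delta/N)$, so the block contributes $O(|m|\delta N^{-1/2+\eps})$. Summing over $N$ finishes the proof.
\end{proof}

For $\tau=0$, \eqref{shift} says that, as distributions in $x$,
\begin{equation}\label{dgal}
d\vt(t,x+4mt)=e^{i(2mx+4m^2t)}\,d\vt(t,x).
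\end{equation}
Part ii) is obtained by improving an exponent $\beta\in[0,1)$ repeatedly. In the next three lemmas $\sigma\geq\delta^{1/2}$, and we may assume $\sigma\leq1$ since $X,Y\leq2$.

\begin{lemma}\label{start}
There is $\beta>0$ such that $X\lea\sigma^\beta$.
\end{lemma}

\begin{proof}
Fix $t\in\cT$, and let $w_j$ be the largest oscillation of $\vt(t,\cdot)$ on an interval of length $2^{-j}$. Then $w_{j+1}\leq w_j\leq2w_{j+1}$. By Plancherel and \eqref{hold}, $2^{-j/2}\les w_j\leq2^{-j/2+o(j)}$.

The numbers $\log_2(w_j/w_{j+16})$ lie in $[0,16]$, and their sum over $[j_1,j_2]$ is $8(j_2-j_1)+o(j_2)$. So at least $\frac13(j_2-j_1)-o(j_2)$ of them are at least $4$. By \eqref{reg}, at least $\frac14(j_2-j_1)-o(j_2)$ indices $j\in[j_1,j_2]$ are regular and satisfy $w_{j+16}\leq w_j/16$.

Take such a $j$, and let $0\leq m\leq2^j$. By \eqref{dgal} and integration by parts, the oscillation on an interval $I$ of length $2^{-j}$ is at most three times the oscillation on $I+4mt$. Hence the oscillation on every interval of length $(2A+1)2^{-j}$ is at least $w_j/3$. For any $z\in\mathbb C$, each such interval therefore contains an interval of length $2^{-j-16}$ on which $|\vt-z|\geq w_j/10$.

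Choose $2^{-j_1}\approx\delta/A$ and $2^{-j_2}\approx C\sigma^2\delta$, so that $w_j/10>\sigma\delta^{1/2}$ for $j\leq j_2$. Keep a fixed proportion of the indices found above, separated by a large constant. Cover $\{|\vt-z|\leq\sigma\delta^{1/2}\}\cap[x-\delta,x+\delta]$ by dyadic intervals at these scales. Each scale removes a fixed fraction of the previous cover. Thus $X\les2^{-c(j_2-j_1)+o(j_2)}\lea\sigma^{2c}$.
\end{proof}

We next reduce the problem to counting pairs. Call $(p,\xi)$ a \emph{collision in $G$} if
$$
\delta/2<|\xi|\leq\delta,\qquad p,\ p+(0,\xi)\in G,\qquad|D_{(0,\xi)}\vt(p)|\leq\sigma\delta^{1/2}.
$$
To prove $X\prec\sigma^\beta$, it suffices to find for each $\eps,\delta,\sigma$ a set $G\subset\cT\times\T$ with negligible complement whose collisions have measure $\les\delta^{1-C\eps}\sigma^\beta$.

To see this, apply the assumption to $(2^{-j}\delta,2^{j/2}\sigma)$ for $\delta\leq2^{-j}\leq1$, intersect the sets $G$, and sum. This removes the restriction $|\xi|>\delta/2$. By Chebyshev's inequality $X_G\prec\sigma^\beta$, where $X_G$ counts only those $\xi$ with $p+(0,\xi)\in G$. It remains to check that $\{X>2X_G\}$ is negligible. For fixed $t$, choose a maximal family of points of this set, none of which is counted in the quantity $X$ of another. The sets that they count cover $\{X>2X_G\}$, have bounded overlap, and have at least half of their measure outside $G$. This proves the reduction.

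The same reduction applies to $Y$, with $\delta^2/4<|\tau|\leq\delta^2$ and the bound $\delta^{2-C\eps}\sigma^\beta$.

\begin{lemma}\label{space}
If $X\prec\sigma^\beta$, then $X\prec\sigma^{\beta+\beta(1-\beta)/4}$.
\end{lemma}

\begin{proof}
Let $\rho=\sigma^{(1-\beta)/2}\geq\sigma$. Let $G$ be the set where $X(p;\delta_1,\delta^{-\eps}\sigma_1)\leq\delta^{-2\eps}\sigma_1^\beta$ for each of
\begin{equation}\label{three}
(\delta_1,\sigma_1)=(3\delta,\rho^{1/2}),\qquad(\rho\delta,\rho^{1/2}),\qquad(\rho\delta,\sigma\rho^{-1/2}).
\end{equation}
Its complement is negligible by hypothesis. Fix $t$ and suppress it. For $\delta/2<|\xi|\leq\delta$ define, through integration by parts, the entire function
$$
Z_x(z)=\delta^{-1/2}\int_0^\xi e^{izy/\delta}\,d\vt(x+y).
$$
By \eqref{hold}, $|Z_x(z)|\lea(1+|z|)e^{|z|}$. By \eqref{dgal}, $Z_{x+4mt}(z)$ equals $Z_x(z+2m\delta)$ times a unimodular factor independent of $z$. At a collision $|Z_x(0)|\leq\sigma$.

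\emph{Case 1: $|Z_x'(0)|\geq\rho$.} Fix $\xi$ and let $E=\{x:|Z_x(0)|\leq\sigma,\ |Z_x'(0)|\geq\rho\}$. For any $x$, the function $Z_x$ is within $\delta^2$ in $C^1([0,2])$ of a Taylor polynomial $P$ of degree $O(\log\frac1\delta)$. The set where $|P'|\geq\rho/2$ is covered by $O(\log\frac1\delta)$ intervals, on each of which $|\Re P'|\geq\rho/4$ throughout or $|\Im P'|\geq\rho/4$ throughout. In each of them, $\{|P|\leq2\sigma\}$ has diameter $O(\sigma/\rho)$. So $x+4mt\in E$ for $\lea\sigma/(\rho\delta)$ integers $m\in[0,1/\delta]$. Integrating in $x$, we get $|E|\lea\sigma/\rho$. These collisions have measure $\lea\delta\sigma^{(1+\beta)/2}$.

\emph{Case 2: $|Z_x'(0)|<\rho$.} Let $x'=x+\xi$, and let $M(x,x')$ be the mean of $\vt$ between $x$ and $x'$. Since $Z_x'(0)=i\delta^{-3/2}\xi\,(\vt(x')-M(x,x'))$, we have
\begin{equation}\label{mean}
|\vt(x)-M(x,x')|\leq3\rho\delta^{1/2}.
\end{equation}
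Cut $\T$ into arcs of length between $\rho\delta/2$ and $\rho\delta$. We count the collisions with $x\in I$ and $x'\in I'$, using the three conditions \eqref{three} in turn.

Fix $I$ and a point $x_I\in I\cap G$. If $I'$ occurs, then $|\vt-\vt(x_I)|\lea(\rho\delta)^{1/2}$ on all of $I'$, by \eqref{hold}. So $\les\delta^{-2\eps}\rho^{\beta/2-1}$ arcs $I'$ occur.

Fix $I$ and $I'$. By \eqref{hold}, $M(x,x')$ varies by $\lea\rho\delta^{1/2}$ among the collisions, and by \eqref{mean} so does $\vt(x)$. So the points $x$ that occur have measure $\leq\delta^{-2\eps}\rho^{\beta/2}\rho\delta$.

Fix $x$ and $I'$. Then $\vt(x')$ varies by at most $2\sigma\delta^{1/2}$. So the points $x'$ that occur have measure $\leq\delta^{-2\eps}(\sigma\rho^{-1/2})^\beta\rho\delta$.

There are $O(1/(\rho\delta))$ arcs $I$. Multiplying these bounds, we find total measure
$$\les\delta^{1-6\eps}\sigma^\beta\rho^{\beta/2}=\delta^{1-6\eps}\sigma^{\beta+\beta(1-\beta)/4}.$$
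This also dominates the bound in Case 1.
\end{proof}

\begin{lemma}\label{time}
If $X\prec\sigma$ and $Y\prec\sigma^\beta$, then $Y\prec\sigma^{(1+\beta)/2}$.
\end{lemma}

\begin{proof}
Let $G$ be the set where
$$
X(p;8\sigma\delta,\delta^{-\eps}\sigma^{1/2})\leq\delta^{-2\eps}\sigma^{1/2},\qquad Y(p;\delta,\delta^{-\eps}\sigma^{1/2})\leq\delta^{-2\eps}\sigma^{\beta/2}.
$$
Its complement is negligible. Fix $t$, and let $E$ be the set of $(x,\tau)$ that give collisions in $G$. Write $t'=t+\tau$ and $M=\lfloor\sigma/\delta\rfloor$. For $|m|\leq M$, \eqref{gal} and \eqref{hold} give
\begin{align}
\label{A}\big||D_{(\tau,0)}\vt(t,x+4mt)|-|\vt(t',x-4m\tau)-\vt(t,x)|\big|&\lea\sigma\delta^{1/2},\\
\label{B}\big||D_{(\tau,0)}\vt(t,x+4mt)|-|D_{(\tau,0)}\vt(t,x)|\big|&\lea(\sigma\delta)^{1/2}.
\end{align}
Let $n(x,\tau)$ be the number of $m\in[0,M]$ with $(x+4mt,\tau)\in E$. Then $\iint n=(M+1)|E|$.

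We first bound $n$. After replacing $x$ by the first point counted, we may assume $(x,\tau)\in E$. If $m$ is counted, then \eqref{A}, \eqref{hold} and $\sigma\geq\delta^{1/2}$ give
$$
|\vt(t',y)-\vt(t',x)|\lea\sigma\delta^{1/2}\qquad\text{for }|y-(x-4m\tau)|\leq|\tau|.
$$
These intervals are disjoint, have length about $\delta^2$, and lie within $8\sigma\delta$ of $x$. Since $(t',x)\in G$, we get $n\les\delta^{-2\eps}\sigma^{1/2}M$.

Next fix $x$ such that $n(x,\cdot)\not\equiv0$, and pick $m_0\in[0,M]$ with $p_0=(t,x+4m_0t)\in G$. By \eqref{B}, $n(x,\tau)>0$ implies $|D_{(\tau,0)}\vt(p_0)|\lea(\sigma\delta)^{1/2}$. Such $\tau$ have measure at most $\delta^{2-2\eps}\sigma^{\beta/2}$. Together the two bounds give $|E|\les\delta^{2-4\eps}\sigma^{(1+\beta)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{theta}, ii)]
Lemma~\ref{start} and finitely many applications of Lemma~\ref{space} give $X\prec\sigma^\beta$ for any given $\beta<1$. Since $\sigma\geq\delta^{1/2}$, this means $X\prec\sigma$. Iterating Lemma~\ref{time} from the trivial exponent $\beta=0$ gives $Y\prec\sigma$ in the same way.
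\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{upper}]
We work in a unit cube. For a dyadic cube $Q$ of side $2^{-j}$, let $F_Q$ be the mean of $F$ on $Q$, and let $d_Q$ be the maximum of $|F_{Q'}-F_Q|$ over the children $Q'$ of $Q$. The hypothesis gives $\sum_Qd_Q\les2^{j(n-\gamma)}$ for each $j$.

Let $z$ be a Lebesgue point, and let $Q_j$ be the dyadic cubes containing it. Then $r_j=|F(z)-F_{Q_j}|$ tends to zero, and $r_{j+1}\geq r_j-d_{Q_j}$. If $r_j>j^2d_{Q_j}$ for all large $j$, then $r_{j+1}\geq(1-j^{-2})r_j>0$, which is impossible. So $(z,F(z))$ lies in infinitely many of the sets $Q\times[F_Q-j^2d_Q,F_Q+j^2d_Q]$. Those of generation $j$ are covered by $O(j^22^{j(n+1-\gamma)})$ cubes of side $2^{-j}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Fix $\eps<\kappa<\min(\kappa_0,\gamma,1-\gamma)$. Shrinking $G$, we may assume that \eqref{twosided} holds for all $r$ below a threshold independent of $v\in G$. Let $r$ be small, and let $S\subset G$ be a set over which the graph has diameter at most $r$. Define $r_0=r$ and $r_{j+1}^{\gamma-\eps}=\frac12r_j^{\gamma+\kappa}$. Let $n_j$ be the number of intervals of length $r_j$ needed to cover $S$.

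Suppose that $r\leq\frac12r_j^{\gamma+\kappa}$. Let $v_1,\dots,v_k\in S$ be $3r_{j+1}$-separated points in an interval of length $r_j/2$. The sets measured by $m(v_i,r_{j+1},r_{j+1}^{\gamma-\eps})$ are disjoint, and they lie in the set measured by $m(v_1,r_j,r_j^{\gamma+\kappa})$. Hence $kr_{j+1}\leq r_j^{1+\kappa-\eps}$, and so
$$
n_{j+1}r_{j+1}\les n_jr_j\Big(\frac{r_{j+1}}{r_j}\Big)^{\gamma'},\qquad\gamma'=\frac{(\gamma-\eps)(\kappa-\eps)}{\kappa+\eps}.
$$
After a number of steps bounded independently of $r$, we reach an index with $r_j^{\gamma+\kappa}<2r$. Therefore
$$
|S|\leq n_jr_j\les r^s,\qquad s=1+\gamma'\Big(\frac1{\gamma+\kappa}-1\Big).
$$
By the mass distribution principle, the graph over $G$ has dimension at least $s$. Let $\eps\to0$ and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{layer}]
Cover $\omega^\rho$ by boundedly overlapping balls of radius $2\rho$ centered on $\partial\omega$. Each ball contains a flat piece of $\partial\omega$ of diameter and width comparable to $\rho$, or a boundary point if $d=2$. Poincar\'e's inequality on each ball gives \eqref{poin}.

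A rectilinear box satisfies a uniform exterior cone condition. So the global H\"older estimate \cite[Theorem 8.29]{gt} gives $\nu>0$ such that
\begin{equation}\label{dgn}
\|w\|_{C^{2\nu}}\les\|\Delta w\|_\infty\qquad\text{for }w\in H^1_0.
\end{equation}
Hence $|\varphi_j|<M$ on $\omega^{2\rho}$ for some $M\les\mu_j^C\rho^{2\nu}$. Test the eigenvalue equation with $\max(-M,\min(\varphi_j,M))$. This gives $\int_{|\varphi_j|<M}|\nabla\varphi_j|^2\les\mu_jM$, which bounds the first term in \eqref{eig}. The second term is then bounded by \eqref{poin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} M. Ataei, \emph{Fractality of the Schr\"odinger density for rough data}, arXiv:2608.22547.

\bibitem{ber} M. V. Berry, \emph{Quantum fractals in boxes}, J. Phys. A 29 (1996), 6617--6629.

\bibitem{bfhm} M. D. Blair, G. A. Ford, S. Herr and J. L. Marzuola, \emph{Strichartz estimates for the Schr\"odinger equation on polygonal domains}, J. Geom. Anal. 22 (2012), 339--351.

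\bibitem{bs} E. Bogomolny and C. Schmit, \emph{Structure of wave functions of pseudointegrable billiards}, Phys. Rev. Lett. 92 (2004), 244102.

\bibitem{cet} V. Chousionis, M. B. Erdo\u gan and N. Tzirakis, \emph{Fractal solutions of linear and nonlinear dispersive partial differential equations}, Proc. Lond. Math. Soc. 110 (2015), 543--564.

\bibitem{ehm} M. B. Erdo\u gan, C. Huynh and R. McConnell, \emph{Talbot effect on the sphere and torus for $d\geq2$}, Math. Z. 306 (2024).

\bibitem{es} M. B. Erdo\u gan and G. Shakan, \emph{Fractal solutions of dispersive partial differential equations on the torus}, Selecta Math. 25 (2019).

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{has} A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, with an appendix by the author and L. Hillairet, Ann. of Math. 171 (2010), 605--618.

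\bibitem{hs} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{hunt} B. R. Hunt, \emph{The Hausdorff dimension of graphs of Weierstrass functions}, Proc. Amer. Math. Soc. 126 (1998), 791--800.

\bibitem{lz} Z. Li and M. Zworski, \emph{Bouncing-ball modes in ergodic billiards}, arXiv:2609.36501.

\bibitem{mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{osk} K. I. Oskolkov, \emph{A class of I. M. Vinogradov's series and its applications in harmonic analysis}, Progress in approximation theory, Springer, 1992, 353--402.

\bibitem{rb} P. J. Richens and M. V. Berry, \emph{Pseudointegrable systems in classical and quantum mechanics}, Physica D 2 (1981), 495--512.

\bibitem{rod} I. Rodnianski, \emph{Fractal solutions of the Schr\"odinger equation}, Contemp. Math. 255 (2000), 181--187.

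\bibitem{sw} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
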